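\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\boldsymbol{F}}
\newcommand{\FF}{\overline{\boldsymbol{F}}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\TT}{\boldsymbol{\mathcal{T}}}
\newcommand{\VV}{\boldsymbol{\mathcal{V}}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\QMax}{\mathrm{QMax}}
\newcommand{\stf}{\star_f}
\newcommand{\stt}{\widetilde{\star}}
\newcommand{\ba}{\bigstar}
\newcommand{\up}[1]{\blacktriangle^{\!#1}}
\newcommand{\low}[1]{{\boldsymbol{\curlywedge}}^{#1}}

\begin{document}
\title[Strict extensions of semistar operations]{Strict extensions of semistar operations\\ and Mittag-Leffler algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

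\begin{abstract}
Chang, Fontana and Park proved that each semistar operation of an integral domain $D$ has a largest strict extension to $D[X]$. We prove this with $D[X]$ replaced by any domain $R\supseteq D$ that is a flat Mittag-Leffler $D$-module, and we prove a converse: $R$ is such a module if and only if all semistar operations of $D[X,Y]$ extend strictly to $R[X,Y]$. For operations of finite type, the corresponding condition is faithful flatness. As applications, we describe the smallest extension, count the strict extensions to $D[X]$, and answer five questions left open in \cite{CFP}.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $D\subseteq R$ are integral domains with quotient fields $K\subseteq L$. We write $\FF(D)$, $\F(D)$ and $\f(D)$ for the sets of nonzero $D$-submodules of $K$ that are, respectively, arbitrary, fractional and finitely generated.

A \emph{semistar operation} of $D$ \cite{OM} is a closure operation $E\mapsto E^\star$ on $\FF(D)$ commuting with multiplication by nonzero elements of $K$. We put $(0)^\star:=(0)$ and call $E$ \emph{$\star$-closed} if $E^\star=E$. Intersections of $\star$-closed modules are $\star$-closed. Moreover $EF^\star\subseteq (EF)^\star$, and $D^\star$ is a ring. The inequality $\star_1\leq\star_2$ means that $E^{\star_1}\subseteq E^{\star_2}$ for all $E$ or, equivalently, that all $\star_2$-closed modules are $\star_1$-closed. Three operations are attached to $\star$:
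\begin{align*}
E^{\stf}&:=\textstyle\bigcup\{F^\star\mid F\in\f(D),\ F\subseteq E\},\\
E^{\stt}&:=\textstyle\bigcup\{(E:J)\mid J\in\f(D),\ J\subseteq D,\ J^\star=D^\star\},\\
E^{\star_a}&:=\textstyle\bigcup\{((FH)^\star:H)\mid F,H\in\f(D),\ F\subseteq E\}.
\end{align*}
One calls $\star$ \emph{of finite type} if $\star=\stf$, and \emph{stable} if it commutes with finite intersections. As usual, $d_D$ is the identity, $E^{v_D}:=(D:(D:E))$, and $b_D:=(d_D)_a$.

A family $\TT$ of overrings of $D$ gives the operation $\wedge_{\TT}\colon E\mapsto\bigcap_{T\in\TT}ET$. Let $\VV(\star)$ be the family of valuation overrings $V$ with $F^\star\subseteq FV$ for all $F\in\f(D)$. Then $\star_a=\wedge_{\VV(\star)}$ \cite[Proposition 4.1(5)]{FL}. The maximal elements among the nonzero proper ideals $I$ with $I^\star\cap D=I$ are prime, and they form the set $\QMax^\star(D)$. If $\star$ is stable and of finite type, then $E^\star=\bigcap\{ED_P\mid P\in\QMax^\star(D)\}$ \cite[Corollary 3.9(2)]{FH}.

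For $\mathcal S\subseteq\FF(R)$ and $A\in\FF(R)$, set
$$
A^{v(\mathcal S)}:=\bigcap_{B\in\mathcal S}(B:(B:A))=\bigcap\{z^{-1}B\mid B\in\mathcal S,\ 0\neq z\in(B:A)\},
$$
an empty intersection being $L$. This well-known construction (cf.\ \cite{HHP}) gives the largest semistar operation of $R$ for which all members of $\mathcal S$ are closed.

A $D$-module $M$ is \emph{Mittag-Leffler} if $M\otimes\prod_iQ_i\to\prod_i(M\otimes Q_i)$ is injective for every family of $D$-modules $Q_i$. We use the following facts; see \cite[Part II, Section 2]{RG}, and also \cite{DET,St}.
\begin{enumerate}
\item[(M1)] If $M$ is flat and Mittag-Leffler, then $(\bigcap_iN_i)\otimes M=\bigcap_i(N_i\otimes M)$ for every family of submodules $N_i$ of any $D$-module $Q$. Conversely, a flat module with this property for $Q=D^n$ and all $n\geq1$ is Mittag-Leffler.
\item[(M2)] Flat Mittag-Leffler modules remain so after any base change.
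\item[(M3)] Projective modules are flat and Mittag-Leffler, and the converse holds for countably generated modules. If $D$ is Noetherian, then $D[[X]]$ is flat and Mittag-Leffler.
\end{enumerate}

We call a semistar operation $\ba$ of $R$ an \emph{extension} of $\star$ if $(ER)^\ba\cap K=E^\star$ for all $E\in\FF(D)$, and a \emph{strict extension} if, in addition, $(ER)^\ba=E^\star R$ for all such $E$. For $R=D[X]$ these are the notions of \cite{CF2011}.

\smallskip

Extensions to $D[X]$ were constructed by Picozza \cite{Pi} and by Chang and Fontana \cite{CF,CF2011}, mainly for stable operations of finite type. Chang, Fontana and Park then proved that every $\star$ has a largest strict extension $\up\star$ to $D[X]$, given by a formula involving contents \cite[Theorem 2.1]{CFP}. They also showed that there are infinitely many strict extensions and that there is a smallest one, $\low\star$, which they computed in special cases. For other rings, Elliott \cite{E1} studied compatibility of star operations along extensions of domains, and Spirito \cite{Sp} studied their extension to flat overrings. Our aim is to determine the domains $R$ for which the theorem of Chang, Fontana and Park holds and continues to hold after adjoining indeterminates.

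\smallskip

Section 2 contains the answer. Our main result, Theorem \ref{ML}, says that these are exactly the domains that are flat and Mittag-Leffler over $D$, and that two indeterminates suffice to test the property. For operations of finite type the condition is faithful flatness. In that case one indeterminate suffices, and none is needed if $D$ is a Krull domain (Theorem \ref{flat}). In form, these results resemble the theorem that, over a domain, an algebra in which primes extend to primes even after adjoining indeterminates is flat (Picavet; see \cite{HJ}).

In Section 3 we return to $D[X]$. We show that every $\star$ has exactly $2^{2^\kappa}$ strict extensions, where $\kappa=\max\{|D|,\aleph_0\}$. We also show that every star operation of a domain that is not a field has at least $2^{\aleph_0}$ strict star operation extensions, with infinite increasing chains among them. This answers the question in \cite[Remark 2.10]{CFP}.

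In Section 4 we describe $\low\star$ for arbitrary $\star$. We then show that the inequalities $\low{\stf}\leq(\low\star)_f$, $\low{\stt}\leq\widetilde{\low\star}$ and $(\low{\star_a})_a\leq(\low\star)_a$ can all be strict, which answers the questions in \cite[Remarks 3.4(a), 3.4(b) and 4.7(c)]{CFP}.

In Section 5 we prove, in particular, that each of the equalities $(\up{d_D})_a=(\up{b_D})_a$ and $\low{b_D}=[b_D]$ characterizes the domains with Pr\"ufer integral closure. Here $[b_D]$ is defined by the rings $V[X]$, with $V$ a valuation overring of $D$. This answers the question in \cite[Remark 4.7(d)]{CFP}. It also solves the problem in \cite[Remark 4.3]{CFP} for the family of all valuation overrings. For an arbitrary family of overrings we obtain only a sufficient condition.

\section{Strict Extensions to General Domains}

In this section we decide when strict extensions to $R$ exist, and we find all of them.

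For $B\in\FF(R)$ and $z\in L$, let $(B:_Kz):=\{x\in K\mid xz\in B\}$. We say that $B$ is \emph{$\star$-saturated} if $(B:_Kz)$ is $\star$-closed for every $z\in L$, that is, if
$$
zF\subseteq B\ \Longrightarrow\ zF^\star\subseteq B\qquad\text{for all } z\in L \text{ and } F\in\FF(D).
$$
The set $\mathcal S_\star$ of $\star$-saturated modules contains $L$ and is closed under nonzero intersections and multiplication by nonzero elements of $L$. Let $\mathcal E_\star:=\{E^\star R\mid E\in\FF(D)\}$, and define two semistar operations of $R$ by
$$
\low\star:=v(\mathcal S_\star),\qquad \up\star:=v(\mathcal E_\star).
$$
Thus $A^{\low\star}$ is the smallest $\star$-saturated module containing $A$. By Theorems \ref{criterion} and \ref{ML}, this notation agrees with that of \cite{CFP} when $R=D[X]$.

\begin{theorem}\label{criterion}
Let $\star$ be a semistar operation of $D$. Then:
\begin{enumerate}
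\item $\star$ has a strict extension to $R$ if and only if, for every $\star$-closed $E\in\FF(D)$, the module $ER$ is $\star$-saturated and $ER\cap K=E$.
\item In this case, the strict extensions of $\star$ are exactly the semistar operations $\ba$ of $R$ with $\low\star\leq\ba\leq\up\star$, and $\low\star$ is the smallest of all extensions of $\star$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ba$ be an extension of $\star$ and let $B$ be $\ba$-closed. If $z\neq0$ and $zF\subseteq B$, then $zF^\star\subseteq z(FR)^\ba=(zFR)^\ba\subseteq B$. Hence $B$ is $\star$-saturated, and so $\low\star\leq\ba$. If $\ba$ is strict and $E$ is $\star$-closed, then $ER$ is $\ba$-closed and $ER\cap K=E$. This gives $\ba\leq\up\star$ and the necessity of the condition in (1).

Conversely, assume that condition. Then $\mathcal E_\star\subseteq\mathcal S_\star$, so $\low\star\leq\up\star$. For any $\ba$ between these two operations and any $E\in\FF(D)$, we have
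$$
E^\star R\subseteq(ER)^{\low\star}\subseteq(ER)^\ba\subseteq(ER)^{\up\star}\subseteq E^\star R.
$$
Since $E^\star R\cap K=E^\star$, the operation $\ba$ is a strict extension of $\star$.
\end{proof}

The next lemma lets us pass from strict extensions to properties of the module $R$. Its second part is the inductive step in a classical flatness criterion of Jensen \cite{J}.

\begin{lemma}\label{test}
{\rm(1)} Let $E,F\in\FF(D)$ and $c\in K$ satisfy $c(E:F)\subseteq E$. Assume either that all semistar operations of $D$ extend strictly to $R$, or that $F\in\f(D)$ and all those of finite type do. If $z\in L$ and $zF\subseteq ER$, then $cz\in ER$.

{\rm(2)} Let $I$ be an ideal of $D$ and let $a\in D$. If $I\otimes R\to R$ is injective and $IR\cap aR=(I\cap aD)R$, then $(I+aD)\otimes R\to R$ is injective. In particular, $R$ is flat if $IR\cap JR=(I\cap J)R$ for all ideals $I,J$ of $D$.
\end{lemma}
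\begin{proof}
(1) Let $\star$ be the operation $v(\{E\})$ of $D$ in the first case, and $v(\{E\})_f$ in the second. Then $E$ is $\star$-closed and $c\in F^\star$. Now $ER$ is $\star$-saturated by Theorem \ref{criterion}.

(2) An element of the kernel is the sum of the images of some $\xi\in I\otimes R$ and $\xi'\in aD\otimes R$. By hypothesis, some $\eta\in(I\cap aD)\otimes R$ has the same image in $R$ as $\xi$. Since $I\otimes R$ and $aD\otimes R$ embed in $R$, the element $\eta$ maps to $\xi$ and to $-\xi'$. Hence the sum is zero. The last assertion follows by induction on the number of generators of a finitely generated ideal.
\end{proof}

\begin{theorem}\label{ML}
The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is a flat Mittag-Leffler $D$-module.
\item[(ii)] For every set $\XX$ of indeterminates, possibly empty, every semistar operation of $D[\XX]$ has a strict extension to $R[\XX]$.
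\item[(iii)] Every semistar operation of $D[X,Y]$ has a strict extension to $R[X,Y]$.
\end{enumerate}
If they hold, then for each $z\in KR$ there is a smallest $D$-submodule $\co(z)$ of $K$ with $z\in\co(z)R$. Writing $\co(B):=\sum_{z\in B}\co(z)$, the largest strict extension to $R$ of a semistar operation $\star$ of $D$ is given by
\begin{equation}\label{formula}
A^{\up\star}=\bigcap\{z^{-1}\co(zA)^\star R\mid 0\neq z\in(KR:A)\}.
\end{equation}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By (M2) we may assume that $\XX$ is empty. By flatness, $E\otimes R=ER$ for every submodule $E$ of $K$. Hence (M1), with $Q=K$, shows that $\co(z)$ exists; it is the fractional version of the content of Ohm and Rush \cite{OR}. By minimality, $\co(z)$ is finitely generated and $\co(xz)=x\co(z)$ for $x\in K$.

We have $\co(1)\subseteq D$ and $R=\co(1)R=\co(1)^2R$. Thus $\co(1)$ is a nonzero finitely generated idempotent ideal, so it equals $D$. Therefore $\co(x)=xD$ for $x\in K$, and $ER\cap K=E$ for all $E\in\FF(D)$. Next, let $E$ be $\star$-closed and let $zF\subseteq ER$, with $z\in L$ and $F\in\FF(D)$. Then $z\in KR$ and $\co(z)F\subseteq E$. Hence $\co(z)F^\star\subseteq E$, that is, $zF^\star\subseteq ER$. So Theorem \ref{criterion} applies. Formula \eqref{formula} follows because $zA\subseteq ER$ if and only if $zA\subseteq KR$ and $\co(zA)^\star\subseteq E$.

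(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Fix $n\geq1$ and put $t:=X/Y$ and $s:=t^n$. Identify $L^n$ with $L+Lt+\cdots+Lt^{n-1}$, so that $D^n$, $K^n$ and $R^n$ become subsets of $L(t)$. Let $\Pi$ be the set of monic irreducible polynomials of $K[s]$. Let $(N_p)_{p\in\Pi}$ be any family of submodules of $D^n$ indexed by $\Pi$, and set
$$
N:=\bigcap_{p\in\Pi}N_p,\qquad G:=sN+\sum_{p\in\Pi}p^{-1}N_p\subseteq K(t).
$$

{\bf Claim 1.} {\sl The sum $sL^n+\sum_{p\in\Pi}p^{-1}L^n$ is direct.}

The members of $\Pi$ are nonconstant and pairwise coprime in $L[s]$. Hence $s$ and the $p^{-1}$ are linearly independent over $L$. The claim follows because $1,t,\dots,t^{n-1}$ is a basis of $L(t)$ over $L(s)$.

{\bf Claim 2.} {\sl If $w\in K(t)$ and $w/p\in G$ for all $p\in\Pi$, then $w\in N$.}

Write $w=\sum_{j<n}w_jt^j$ with $w_j\in K(s)$, and fix $j$. For each $p\in\Pi$ we have $w_j/p\in Ks+\sum_{q\in\Pi}Kq^{-1}$. So $w_j/p$ has at most a simple pole at $p$, and $w_j$ has none there. As $p$ is arbitrary, $w_j\in K[s]$. Then $w_j/p$ has no pole at any $q\neq p$, and therefore $w_j=\alpha_p+\beta_psp$ with $\alpha_p,\beta_p\in K$. Setting $s=0$ shows that $\alpha_p$ does not depend on $p$. Hence neither does $\beta_pp$, which forces $\beta_p=0$. Thus $w\in K^n$. By Claim 1, the relation $w/p\in G$ now gives $w\in N_p$ for every $p$.

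{\bf Claim 3.} {\sl $\bigcap_{p\in\Pi}N_pR=NR$ in $R^n$.}

Consider the discrete valuation rings
$$
K(t)[Y]_{(Y)}=K(t)\oplus\mathfrak n\quad\text{and}\quad L(t)[Y]_{(Y)}=L(t)\oplus\mathfrak n'
$$
of $K(X,Y)$ and $L(X,Y)$, with maximal ideals $\mathfrak n\subseteq\mathfrak n'$. Since $X,Y\in\mathfrak n$, we have $D[X,Y]\subseteq D+\mathfrak n$ and $R[X,Y]\subseteq R+\mathfrak n'$. Hence
$$
E:=G+\mathfrak n\quad\text{and}\quad F:=\sum_{p\in\Pi}p^{-1}D[X,Y]
$$
belong to $\FF(D[X,Y])$. An element of $(E:F)$ lies in $K(t)\oplus\mathfrak n$, and its first component satisfies the hypothesis of Claim 2. Thus $(E:F)\subseteq N+\mathfrak n$, and so $s(E:F)\subseteq E$.

Let $z\in\bigcap_pN_pR$. Then $z/p\in GR$ for every $p$, so $zF\subseteq ER[X,Y]$. Lemma \ref{test}(1), applied to $D[X,Y]\subseteq R[X,Y]$, gives $sz\in ER[X,Y]\subseteq GR+\mathfrak n'$. Since $sz\in L(t)$, we get $sz\in GR=sNR+\sum_pp^{-1}N_pR$. By Claim 1, $z\in NR$. The opposite inclusion is clear.

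\smallskip

Finally, $|\Pi|=\max\{|K|,\aleph_0\}\geq|D^n|$. Any family of submodules of $D^n$ has a subfamily of cardinality at most $|D^n|$ with the same intersection: for each vector outside the intersection, keep one member omitting it. Allowing repetitions, we can index this subfamily by $\Pi$. So Claim 3 holds for all families and all $n$. The case $n=1$ shows that $R$ is flat, by Lemma \ref{test}(2). Then $R$ is Mittag-Leffler by (M1).
\end{proof}

For $R=D[X]$, formula \eqref{formula} is that of \cite[Theorem 2.1(4)]{CFP}. By (M3), the theorem also applies to polynomial rings in any set of indeterminates, to monoid domains, and to $D[[X]]$ when $D$ is Noetherian. If $R$ is a countably generated $D$-algebra, its conditions say precisely that $R$ is a projective $D$-module.

We turn to operations of finite type. Call nonzero $x,y\in D$ \emph{coprime} if $(D:(x,y))=D$ or, equivalently, $xD\cap yD=xyD$.

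\begin{lemma}\label{coprime}
Assume that every finite-type semistar operation of $D$ extends strictly to $R$, and let $x,y\in D$ be coprime. Then $x,y$ are coprime in $R$, and $IR\cap JR=(I\cap J)R$ for all ideals $I,J$ of $D$ that contain both $x$ and $y$.
\end{lemma}
\begin{proof}
The first assertion is Lemma \ref{test}(1) with $E=D$, $F=(x,y)$ and $c=1$. Consequently, in each of the rings $S=D$ and $S=R$,
\begin{equation}\label{syzygy}
\alpha x^2+\beta xy+\gamma y^2=0\ \Longrightarrow\ \alpha,\beta,\gamma\in(x,y)S.
\end{equation}
Indeed, coprimality gives $\alpha=\alpha'y$ and $\gamma=\gamma'x$, and then $\beta=-\alpha'x-\gamma'y$.

Set $E:=x^2I+xy(I\cap J)+y^2J$ and $F:=(x^2,y^2)$. Let $w\in(E:F)$. Since $(x,y)^3\subseteq F$, we have $w\in D$. By \eqref{syzygy}, $wx^2\in E$ gives $w\in I+(x,y)=I$, and $wy^2\in E$ gives $w\in J$. Thus $xy(E:F)\subseteq E$. If $z\in IR\cap JR$, then $zF\subseteq ER$, so $xyz\in ER$ by Lemma \ref{test}(1). By \eqref{syzygy} again, $z\in(I\cap J)R+(x,y)R=(I\cap J)R$.
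\end{proof}

\begin{theorem}\label{flat}
The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is faithfully flat over $D$.
\item[(ii)] For every set $\XX$ of indeterminates, possibly empty, every finite-type semistar operation of $D[\XX]$ has a strict extension to $R[\XX]$.
\item[(iii)] Every finite-type semistar operation of $D[X]$ has a strict extension to $R[X]$.
\end{enumerate}
If $D$ is a Krull domain, they are also equivalent to:
\begin{enumerate}
\item[(iv)] Every finite-type semistar operation of $D$ has a strict extension to $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). We may assume that $\XX$ is empty. Faithful flatness makes $K/E\to(K/E)\otimes R=KR/ER$ injective, so $ER\cap K=E$. Let $\star$ be of finite type, let $E$ be $\star$-closed, and let $zF\subseteq ER$ with $F\in\f(D)$. By flatness $z\in(E:F)R$, and $(E:F)F^\star\subseteq E$. Hence $zF^\star\subseteq ER$. Since $\star$ is of finite type, the same follows for all $F\in\FF(D)$. Now apply Theorem \ref{criterion}.

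Clearly (ii) implies (iii) and (iv). Under (iii) or (iv), Theorem \ref{criterion}(1) for the identity operation shows that $IR\neq R$ for every proper ideal $I$ of $D$. So only flatness remains to be proved.

(iii)$\Rightarrow$(i). Let $I,J$ be nonzero ideals of $D$ and let $0\neq y\in I\cap J$. The elements $X,y$ are coprime in $D[X]$. Apply Lemma \ref{coprime} to the ideals $I+XD[X]$ and $J+XD[X]$, and set $X=0$. We get $IR\cap JR=(I\cap J)R$, so $R$ is flat by Lemma \ref{test}(2).

(iv)$\Rightarrow$(i). Let $D$ be a Krull domain and write $v:=v_D$. Suppose that $0\neq y\in D$ and that a nonzero ideal $J$ lies in no height-one prime. By prime avoidance, $J$ contains a nonzero $x$ outside the finitely many height-one primes containing $y$. Such an $x$ is coprime to $y$.

{\bf Claim 1.} {\sl $aR\cap bR=(aD\cap bD)R$ for all nonzero $a,b\in D$.}

Let $E:=aD\cap bD$. The ideal $a^{-1}E+b^{-1}E$ becomes the unit ideal at each height-one prime, so it contains coprime elements $x,y$. Then $(E:(x,y))=E$. If $z\in aR\cap bR$, then $z(x,y)\subseteq ER$, and hence $z\in ER$ by Lemma \ref{test}(1).

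{\bf Claim 2.} {\sl If $I$ is a nonzero finitely generated ideal and $0\neq a\in I^v$, then $IR\cap aR=(I\cap aD)R$.}

Choose $0\neq y\in I\cap aD$. The ideal $I(D:I)$ lies in no height-one prime, so it contains an element $x$ coprime to $y$. Note that $xI^v\subseteq I$. Suppose that $da=i+xe$, with $d,e\in D$ and $i\in I$. Then $e(x,y)\subseteq I^v$, so $e\in I^v$, and therefore $xe\in I$ and $da\in I$. This shows that
$$
(I+xD)\cap(aD+xD)=(I\cap aD)+xD.
$$
By Lemma \ref{coprime}, each $z\in IR\cap aR$ can thus be written as $z'+xr$, with $z'\in(I\cap aD)R$ and $r\in R$. Both $xr$ and $yr$ lie in $aR$, and $x,y$ are coprime in $R$. Hence $r\in aR$. Since $xa\in I\cap aD$, the claim follows.

\smallskip

Now let $I$ be any nonzero finitely generated ideal. Choose $0\neq a_1\in I$, and then $0\neq a_2\in I$ generating $ID_P$ at each of the finitely many height-one primes $P$ containing $a_1$. Then $I\subseteq(a_1,a_2)^v$. Complete $a_1,a_2$ to a set of nonzero generators $a_1,\dots,a_m$ of $I$. Applying Lemma \ref{test}(2), with Claim 1 for $a_2$ and Claim 2 for $a_3,\dots,a_m$, we see that $I\otimes R\to R$ is injective.
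\end{proof}

\begin{remark}\rm
(a) Faithful flatness does not suffice for arbitrary semistar operations. Let $D:=\mathbb Z$ and $R:=\mathbb Z[X/p\mid p\text{ prime}]$. This ring is faithfully flat, being torsion-free with $\mathbb Z$ as a direct summand. But $(R:_{\mathbb Q}X)=\sum_pp^{-1}\mathbb Z$ is not $v_{\mathbb Z}$-closed, so $v_{\mathbb Z}$ has no strict extension to $R$.

(b) In general the indeterminates cannot be omitted from condition (iii) of either theorem. Let $k$ be a field, $V:=k[[t]]$, $D:=k[[t^2,t^3]]$ and $R:=D+XV[X]$. Every member of $\FF(D)$ is a multiple of $D$, of $V=(D:t^2V)$, or of $K$. It follows that every semistar operation of $D$ has the form $E\mapsto ET$ with $T\in\{D,V,K\}$, and $A\mapsto AT$ is a strict extension of it to $R$. Yet $R$ is not flat, because its direct summand $V$ is not. We have not determined whether one indeterminate suffices in Theorem \ref{ML}.
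\end{remark}

\section{The Number of Polynomial Strict Extensions}

In this section $R=D[X]$. By Theorems \ref{criterion} and \ref{ML}, the operation $v(\mathcal E_\star\cup\mathcal S)$ is a strict extension of $\star$ for every $\mathcal S\subseteq\mathcal S_\star$. We use this to sharpen \cite[Proposition 2.9]{CFP}, which gives a countable chain of strict extensions. Part (1) below is modeled on Elliott's count of the semistar operations of a Dedekind domain \cite{E2}. Ideals of the form $(c,f)$, used in part (2), already occur in \cite[Remark 2.10]{CFP}.

\begin{theorem}\label{count}
Let $\star$ be a semistar operation of $D$ and let $\kappa:=\max\{|D|,\aleph_0\}$. Then:
\begin{enumerate}
\item $\star$ has exactly $2^{2^\kappa}$ strict extensions to $D[X]$.
\item If $D^\star\neq K$, there are strict extensions $\ba_S$, indexed by the subsets $S$ of $\mathbb N$ and increasing with $S$, whose restrictions to $\f(D[X])$ are pairwise distinct.
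\item The set of all extensions of $\star$ to $D[X]$, strict or not, has a largest element if and only if $D^\star=K$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $|K(X)|=\kappa$, there are at most $2^{2^\kappa}$ semistar operations of $D[X]$. Split the $\kappa$ monic irreducible polynomials of $K[X]$ into pairs. Let $\mathcal A$ consist of the $2^\kappa$ sets that contain exactly one member of each pair. For $U\in\mathcal A$, the ring $B_U:=K[X][p^{-1}\mid p\in U]\neq K(X)$ is a $K$-vector space, so it is $\star$-saturated. For $\mathcal B\subseteq\mathcal A$, consider the strict extension $v(\mathcal E_\star\cup\{B_U\mid U\in\mathcal B\})$. For distinct $U,W\in\mathcal A$ we have $(B_U:B_W)=(0)$ and $(K[X]:B_W)=(0)$. So the closure of $B_W$ is $B_W$ if $W\in\mathcal B$, and $K(X)$ otherwise. Distinct sets $\mathcal B$ therefore give distinct operations.

(2) Let $T:=D^\star$, and choose a nonzero $c\in D$ that is not a unit of $T$. Put $f_1:=X$ and $f_{i+1}:=1+f_1\cdots f_i$. These polynomials are monic, nonconstant and pairwise comaximal. Let $B_i:=(c,f_i)T[X]$, a proper ideal of $T[X]$.

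Each $B_i$ is $\star$-saturated. Indeed, $(B_i:_Kz)=(0)$ if $z\notin K[X]$. If $z\in K[X]$, write $z=qf_i+r$ with $\deg r<\deg f_i$. By uniqueness of division, $(B_i:_Kz)=(T[X]:_Kq)\cap(cT[X]:_Kr)$, which is $\star$-closed.

Let $\ba_S:=v(\mathcal E_\star\cup\{B_i\mid i\notin S\})$ and $A_j:=(c,f_j)D[X]$. It suffices to show that $1\in A_j^{\ba_S}$ if and only if $j\in S$. If $j\notin S$, then $A_j^{\ba_S}\subseteq B_j$. Let $j\in S$. If $zA_j\subseteq E[X]$ with $E\in\FF(D)$, then $z\in K[X]$, and $z\in E[X]$ because a monic polynomial is a nonzerodivisor on $(K/E)[X]$. If $zA_j\subseteq B_i$ with $i\notin S$, then $z\in T[X]$ by the previous sentence, and so $z\in z(f_i,f_j)\subseteq B_i$. Hence $1\in A_j^{\ba_S}$.

(3) If $D^\star=K$, then $A\mapsto K(X)$ is the largest extension. Otherwise take $c$ as in (2). The overrings $R_1:=D[X,X^{-1}]$ and $R_2:=D[X/c]$ of $D[X]$ are free over $D$. By Theorem \ref{ML}, $\star$ has a strict extension $\ba_i$ to $R_i$. Then $A\mapsto(AR_i)^{\ba_i}$ is an extension of $\star$ to $D[X]$, for $i=1,2$. If $\ba$ lies above both, then the ring $D[X]^\ba$ contains $X^{-1}\cdot X/c=1/c\notin D^\star$. So $\ba$ is not an extension of $\star$.
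\end{proof}

\begin{corollary}
Let $\ast$ be any star operation of a domain $D$ that is not a field. Then at least $2^{\aleph_0}$ star operations of $D[X]$ send $E[X]$ to $E^\ast[X]$ for all $E\in\F(D)$, and they include a strictly increasing infinite sequence.
\end{corollary}
\begin{proof}
Extend $\ast$ to a semistar operation by sending each $E\in\FF(D)\setminus\F(D)$ to $K$. Since $D[X]$ is closed under the operations $\ba_S$ of Theorem \ref{count}(2), they restrict to star operations with the required properties.
\end{proof}

The bound is attained for $D=\mathbb Z$, since $\F(\mathbb Z[X])$ is countable. Fields must be excluded, since $K[X]$ has only one star operation.

\section{The Smallest Strict Extension}

We first compute $\low\star$, for arbitrary $R$. The last part of the next proposition contains \cite[Theorem 3.5]{CFP} and the equality in \cite[Lemma 4.1]{CFP}.

\begin{proposition}\label{smallest}
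Let $\star$ be a semistar operation of $D$ and let $A\in\FF(R)$. Then:
\begin{enumerate}
\item $A^{\low\star}$ is the eventual value of the transfinite sequence given by $A_0:=A$ and $A_{\alpha+1}:=\sum_{z\in L}z(A_\alpha:_Kz)^\star$, with unions at limit ordinals. If $\star$ is of finite type, then $A^{\low\star}=A_\omega$.
\item If $\star$ is stable, then $A^{\low\star}=\{z\in L\mid 1\in(A:_Kz)^\star\}$.
\item If $\star=\wedge_{\TT}$ and each $T\in\TT$ is a ring of fractions of $D^\star$, then $A^{\low\star}=\bigcap_{T\in\TT}AT$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The sequence is increasing. Its terms are $R$-modules because $(A_\alpha:_Kz)\subseteq(A_\alpha:_Krz)$ for $r\in R$. They lie in every $\star$-saturated module containing $A$, and $A_{\alpha+1}=A_\alpha$ exactly when $A_\alpha$ is $\star$-saturated. If $F\in\f(D)$ and $zF\subseteq A_\omega$, then $zF\subseteq A_n$ for some $n<\omega$, so $zF^\star\subseteq A_{n+1}$. Thus $A_\omega$ is $\star$-saturated when $\star$ is of finite type.

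(2) Let $B$ be the right-hand side. Clearly $A\subseteq B\subseteq A^{\low\star}$, and $B$ is closed under multiplication by $R$. It is closed under addition by stability, since $(A:_Kz)\cap(A:_Kz')\subseteq(A:_Kz+z')$. For $0\neq x\in K$ we have $(A:_Kxz)=x^{-1}(A:_Kz)$. Hence $(B:_Kz)=(A:_Kz)^\star$, and $B$ is $\star$-saturated.

(3) Each $AT$ is $\star$-saturated because $F^\star\subseteq FT$. So $B:=A^{\low\star}$ lies in $\bigcap_TAT$. Conversely, let $z\in\bigcap_TAT$. Being $\star$-saturated, $B$ is a $D^\star$-module. As $z\in BT$ and $T$ is a ring of fractions of $D^\star$, the module $(B:_Kz)$ contains a unit of $T$. This holds for every $T\in\TT$, so $1\in(B:_Kz)^\star=(B:_Kz)$.
\end{proof}

From now on $R=D[X]$. A finitely generated ideal of $D[X]$ may contract to an ideal of $D$ that is not finitely generated. The next result exploits this.

\begin{theorem}\label{entire}
Let $D$ be the ring of entire functions and let $\star:=v_D$. Then
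$$
\low{\stf}\lneq(\low\star)_f,\qquad \low{\stt}\lneq\widetilde{\low\star},\qquad (\low{\star_a})_a\lneq(\low\star)_a.
$$
\end{theorem}
\begin{proof}
The ring $D$ is a B\'ezout domain \cite{He}, so $\stf=\stt=\star_a=d_D$. The three left-hand sides are therefore $d_{D[X]}$, $d_{D[X]}$ and $b_{D[X]}$, and the weak inequalities are clear. Every proper ideal of $D[X]$ survives in some valuation overring, so its closure under each of these operations omits $1$. It thus suffices to find a proper finitely generated ideal $A$ with $A^{\low\star}=D[X]$. Indeed, $1$ then lies in the closure of $A$ under each right-hand side, by the definitions.

By the Weierstrass theorem, there are $g,h\in D$ whose zeros are exactly the positive integers, such that $g$ has order $1$ and $h$ has order $n$ at $n$. Let $A:=(1-gX,h)D[X]$. Since $h$ divides no power of $g$, the ring $D[X]/A\cong D[1/g]/(h)$ is nonzero.

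Let $h_n(\zeta):=h(\zeta)/(\zeta-n)^n$. Then $g^nh_n\in hD$, so $h_n\equiv g^nX^nh_n\equiv0\pmod A$. Hence the ideal $I:=(A:_K1)$ of $D$ contains all the $h_n$, which have no common zero. A meromorphic function multiplying $I$ into $D$ therefore has no pole. Thus $(D:I)=D$, and $1\in I^\star\subseteq A^{\low\star}\subseteq D[X]$.
\end{proof}

\begin{remark}\rm
The second inequality can be strict even if $D$ is Noetherian and $\star$ is of finite type. Let $D:=k[x,y]_{(x,y)}$ with $k$ a field, let $V$ be a rank-one discrete valuation overring dominating $D$, and let $E^\star:=EV$. Then $\stt=d_D$, and $A:=(1-xX,y)D[X]$ is a proper ideal. Some power of $x$ lies in $yV$, so Proposition \ref{smallest}(3) gives $A^{\low\star}=V[X]=D[X]^{\low\star}$. Hence $1\in A^{\widetilde{\low\star}}$.
\end{remark}

\section{Semistar Operations Defined by Valuation Overrings}

We finally compare the polynomial extensions of $\star$ and of $\star_a$. Let $[\star_a]$ denote the operation $A\mapsto\bigcap\{AV[X]\mid V\in\VV(\star)\}$ of $D[X]$. By \cite[Propositions 4.2 and 4.6]{CFP}, one has $\low{\star_a}\leq[\star_a]$ and $(\up\star)_a\leq(\up{\star_a})_a$. For stable operations of finite type, the same condition governs both equalities. The counting argument in Claim 2 below is in the spirit of Loper and Roitman's work on Gaussian polynomials \cite{LR}.

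\begin{theorem}\label{prufer}
Let $\star$ be a stable semistar operation of finite type of $D$, with $D^\star\neq K$, and let $\Delta:=\QMax^\star(D)$. The following are equivalent:
\begin{enumerate}
\item[(i)] For each $P\in\Delta$, the integral closure of $D_P$ is a Pr\"ufer domain.
\item[(ii)] $(\up\star)_a=(\up{\star_a})_a$.
\item[(iii)] $\low{\star_a}=[\star_a]$.
\end{enumerate}
\end{theorem}
\begin{proof}
First, $\VV(\star)$ consists of the valuation overrings of the rings $D_P$, $P\in\Delta$. These clearly belong to $\VV(\star)$. Conversely, if $V\in\VV(\star)$ has center $Q$ on $D$, then $Q^\star\subseteq QV$ omits $1$, so $Q\subseteq P$ for some $P\in\Delta$.

{\bf Claim 1.} {\sl Let $\TT$ be a family of overrings of $D$, let $g\in K[X]$, and let $0\neq\epsilon\in K$. If $\co(g)T$ is principal and contains $1$ for each $T\in\TT$, then $1\in((g,\epsilon)D[X])^{\up{\wedge_{\TT}}}$.}

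Suppose that $zg,z\epsilon\in E[X]$, where $E$ is $\wedge_{\TT}$-closed. Then $z\in K[X]$. The Dedekind--Mertens lemma \cite[Theorem 28.1]{G} gives $\co(z)\co(g)^{m+1}=\co(zg)\co(g)^m$ for some $m$. Hence $\co(z)\subseteq\co(z)\co(g)T=\co(zg)T\subseteq ET$ for each $T\in\TT$, and so $z\in E[X]$.

\smallskip

(i)$\Rightarrow$(ii). Since $\star\leq\star_a$, we have $\VV(\up{\star_a})\subseteq\VV(\up\star)$. For the opposite inclusion, let $W\in\VV(\up\star)$ have center $\mathfrak q$ on $D[X]$, and let $A$ be a nonzero finitely generated ideal of $D[X]$. We show that $A^{\up{\star_a}}\subseteq AW$.

If $\mathfrak q\cap D=(0)$, then $AK[X]\subseteq AW$. This suffices, since $AK[X]$ is a multiple of $K[X]$ and hence is $\up{\star_a}$-closed.

Suppose that $0\neq\epsilon\in\mathfrak q\cap D$. Then $\mathfrak q\subseteq P[X]$ for some $P\in\Delta$. Otherwise $1\in\co(\mathfrak q)^\star$. Adding finitely many elements of $\mathfrak q$, shifted by suitable powers of $X$, we would get $g\in\mathfrak q$ with $1\in\co(g)^\star$. Claim 1 for $\{D_P\mid P\in\Delta\}$ would then give $1\in(g,\epsilon)W$, a contradiction.

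Let $T$ be the integral closure of $D_P$, so that $T[X]\subseteq W$. By going-up, the center of $W$ on $T[X]$ is contained in a prime lying over $PD_P[X]$. By incomparability, that prime is $N[X]$, where $N$ is its contraction to $T$. Thus $T[X]_{N[X]}\subseteq W$. By (i), $V:=T_N$ is a valuation domain, and $V\in\VV(\star)$. Each nonzero $f\in K[X]$ is the product of one of its coefficients, generating $\co(f)V$, and a unit of $T[X]_{N[X]}$. So $fW=\co(f)W$, and
$$
A^{\up{\star_a}}\subseteq\co(A)^{\star_a}[X]\subseteq\co(A)V[X]\subseteq\co(A)W=AW.
$$

(i)$\Rightarrow$(iii). A valuation overring of a Pr\"ufer domain is one of its localizations. So each $V\in\VV(\star)$ is a ring of fractions of the integral closure of $D$, and hence of the intermediate ring $D^{\star_a}$. Apply Proposition \ref{smallest}(3) to $\star_a$.

\smallskip

For the rest of the proof, assume that (i) fails. Then for some $P\in\Delta$, the localization $(S,\mathfrak m)$ of the integral closure of $D_P$ at some maximal ideal is not a valuation domain. Choose $u\in K$ with $u,u^{-1}\notin S$. By \cite[Theorem 67]{K}, $u$ is not a root of any polynomial over $S$ having a unit coefficient. So $S[u]/\mathfrak mS[u]$ is a polynomial ring over $S/\mathfrak m$. Let $(V,M)$ be a valuation overring of $S[u]$ centered on $\mathfrak mS[u]$. Put $\ell:=V/M$, and denote reduction modulo $M$ by a bar. Then $V$ dominates $D_P$, and $\bar u$ is transcendental over $k:=D_P/PD_P$. Fix $0\neq\epsilon\in M$.

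{\bf Claim 2.} {\sl Condition {\rm(ii)} fails.}

Let $g:=1-uX$ and $A:=(g,\epsilon)D[X]$. Claim 1 for $\VV(\star)$ gives $1\in A^{\up{\star_a}}\subseteq A^{(\up{\star_a})_a}$. Suppose that $1\in A^{(\up\star)_a}$. Then $H\subseteq(AH)^{\up\star}$ for some $H=(h_1,\dots,h_m)\in\f(D[X])$. By iteration, $H\subseteq(A^rH)^{\up\star}$ for every $r\geq1$. After rescaling $H$ and renumbering, we may assume that all $h_i\in V[X]$ and that $\bar h_1\neq0$. Choose $r\geq1$ so that $\bar h_1=\bar g^{\,r-1}q$, where $q\in\ell[X]$ and $q(\bar u^{-1})\neq0$.

For $n\geq1$, put $z:=(1+uX+\cdots+u^{n-1}X^{n-1})^r$. By \eqref{formula},
$$
\co(zh_1)\subseteq\co(zA^rH)^\star\subseteq\co(zA^rH)D_P\subseteq V.
$$
Since $\bar\epsilon=0$, the image of $\co(zA^rH)D_P$ in $\ell$ is the $k$-span of the coefficients of the polynomials $\bar z\bar g^r\bar h_i=(1-\bar u^nX^n)^r\bar h_i$. Its dimension is at most $(r+1)\nu$, where $\nu$ is the total number of nonzero coefficients of $h_1,\dots,h_m$.

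On the other hand, $\bar z\bar h_1\equiv q/(1-\bar uX)\pmod{X^n}$ in $\ell[[X]]$. So for $\deg q\leq j<n$, the coefficient of $X^j$ in $\bar z\bar h_1$ is $\bar u^jq(\bar u^{-1})$. These elements are linearly independent over $k$. Hence $n-\deg q\leq(r+1)\nu$ for all $n$, a contradiction.

{\bf Claim 3.} {\sl Condition {\rm(iii)} fails.}

Let $k'$ be the algebraic closure of $k$ in $\ell$, and let $T'$ be its preimage in $V$. The ring $T'$ is an integrally closed overring of $D_P$. It is therefore an intersection of members of $\VV(\star)$, and so it is $\star_a$-closed. The ideal $M=MV$ is $\star_a$-closed as well. Consider the $k'$-subspace
$$
U:=\{(\alpha+\beta\bar u,\ \beta+\gamma\bar u)\mid\alpha,\beta,\gamma\in k'\}\subseteq\ell\oplus\ell.
$$
The determinant of its vectors with parameters $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$ is
$$
(\alpha\beta'-\alpha'\beta)+(\alpha\gamma'-\alpha'\gamma)\bar u+(\beta\gamma'-\beta'\gamma)\bar u^2.
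$$
Since $\bar u$ is transcendental over $k'$, it vanishes only if the two triples are linearly dependent. Thus every $\ell$-line through the origin meets $U$ in a $k'$-space of dimension at most one.

Let $G$ be the preimage of $U$ in $V\oplus V$. Define a $K$-linear surjection $\varphi\colon K[X]\to K\oplus K$ by $\varphi(f):=(f(0),f(\epsilon))$, and let $B:=\varphi^{-1}(G)$. For $f\in B$ we have $\varphi(Xf)=(0,\epsilon f(\epsilon))\in M\oplus M\subseteq G$. Hence $B\in\FF(D[X])$.

We check that $B$ is $\star_a$-saturated. The module $(B:_Kz)$ is $(0)$ if $z\notin K[X]$, and it is $K$ if $\varphi(z)=0$. In the remaining case, multiply $z$ by an element of $K$ so that $\varphi(z)$ lies in $V\oplus V$ and has nonzero reduction $\xi$. Then $(B:_Kz)$ is the preimage in $V$ of $\{\lambda\in\ell\mid\lambda\xi\in U\}$, a $k'$-space of dimension at most one. So it equals $M$ or $xT'$ for a unit $x$ of $V$, and it is $\star_a$-closed. Thus $B^{\low{\star_a}}=B$.

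Choose $f_1,f_2\in K[X]$ with $\varphi(f_1)=(1,0)$ and $\varphi(f_2)=(0,1)$. Then $f_1$, $uf_1+f_2$ and $uf_2$ belong to $B$, whereas $uf_1$ does not, because $(\bar u,0)\notin U$. Let $W\in\VV(\star)$. If $u\in W$, then $uf_1\in BW$. Otherwise $u^{-1}\in W$, and $uf_1=(uf_1+f_2)-u^{-1}(uf_2)\in BW$. Hence $uf_1\in B^{[\star_a]}\setminus B^{\low{\star_a}}$.
\end{proof}

\begin{corollary}
Let $D$ be a domain that is not a field. Each of the equalities $(\up{d_D})_a=(\up{b_D})_a$ and $\low{b_D}=[b_D]$ holds if and only if the integral closure of $D$ is a Pr\"ufer domain. In particular, both fail for a polynomial ring in two indeterminates over a field.
\end{corollary}
\begin{proof}
Apply Theorem \ref{prufer} to $d_D$, for which $\Delta$ is the set of maximal ideals of $D$.
\end{proof}

\end{document}
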